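# Entropy bounds for strongly gravitating matter in two dimensions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove the Bekenstein bound for conformal matter coupled to two-dimensional dilaton gravity, without assuming that gravity is weak. The semiclassical backreaction is treated exactly, the potential and the quantum state are arbitrary, and the energy includes the gravitational binding energy. The coefficient $2\pi$ is optimal, and so is the only condition needed on the coupling. We also bound the entropy of an isolated system by its mass and size, and deduce a bound of holographic type.

---

Bekenstein [1] argued that a system of energy $E$ and size $R$, with negligible self-gravity, has entropy $S\le2\pi ER$. In flat space this is now a theorem of quantum field theory: once the vacuum entropy is subtracted, it expresses the positivity of relative entropy [2]. Versions involving the total energy have also been proved [3,4].

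When gravity is strong, one usually turns to the holographic bound and its covariant form [5]. The proof of the latter for the vacuum-subtracted entropy [6] requires small backreaction. Beyond that regime there are conjectures about entropy along light rays [7], some of which have been tested or proved in two-dimensional models [8]. There is also a derivation of the Bekenstein bound that assumes local equilibrium and the covariant bound [9]. We know of no proof of the Bekenstein bound for quantum matter whose backreaction is large.

Mignemi [10] examined both bounds in two-dimensional dilaton gravity. From the Geroch process and the generalized second law he obtained the Bekenstein bound in every model, but only for weakly gravitating matter and neglecting quantum effects. For strong gravity he proposed a model-dependent bound $S\le2\pi\alpha R^{1/(1+k)}$, with the constant $\alpha$ estimated heuristically.

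In this letter we remove the restriction to weak gravity, for matter described by any conformal field theory. We assume neither an energy condition nor the generalized second law. The main result is the bound (12), which holds even in trapped regions, and we show that its coefficient and its condition on the coupling cannot be improved. We then derive the bounds (21) and (22) for isolated systems. Finally we obtain the holographic bound (24), with $\alpha=1$, as a consequence of the Bekenstein bound.

---

We consider the action
$$I=\frac1{4\pi}\int d^2x\sqrt{-g}\,\big[\Phi R+2U(\Phi)(\nabla\Phi)^2+2W(\Phi)\big]+I_{\rm CFT},\tag{1}$$
where $U$ and $W$ are smooth, and the matter is a unitary conformal field theory with left and right central charges equal to $c$. With this normalization a horizon has entropy $\Phi$. The models of [10] correspond to
$$\Phi=2\pi e^{-2\phi},\qquad U=-\frac k{2\Phi},\qquad W=\pi\Lambda\Big(\frac\Phi{2\pi}\Big)^{1+h},\qquad\Lambda>0.\tag{2}$$
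The family (2) contains the Jackiw–Teitelboim (JT) model, $k=h=0$. We call *flat models* those with $-1\le k<0$ and $h=-2(1+k)$. They include the CGHS model [11], $k=-1$, and the spherical reduction of $D$-dimensional general relativity, $k=-(D-3)/(D-2)$.

We work in the semiclassical theory, appropriate for large $c$, and make no further approximation. The metric equation is
$$g_{ab}\Box\Phi-\nabla_a\nabla_b\Phi+U\big[2\nabla_a\Phi\nabla_b\Phi-g_{ab}(\nabla\Phi)^2\big]-g_{ab}W=2\pi\langle T_{ab}\rangle .\tag{3}$$
All states are taken to have smooth $\langle T_{ab}\rangle$ and finite renormalized entropies.

On a spacelike slice, let $s$ be the proper length, $K$ the extrinsic curvature and $\rho$ the energy density. A prime denotes $d/ds$, and a dot the derivative along the unit normal. The normal component of (3) is the constraint
$$2\pi\rho=-\Phi''+K\dot\Phi+U(\Phi'^2+\dot\Phi^2)+W.\tag{4}$$

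Our condition on the coupling is
$$\epsilon\equiv\frac c3\,U(\Phi)\le1 .\tag{5}$$
In the models (2) it is automatic for $k\ge0$, and reads $\Phi\ge|k|c/6$ for $k<0$. For the CGHS model, equality gives the well-known critical dilaton at which the semiclassical equations degenerate [12]. The condition compares the number of species with the dilaton. It does not limit the strength of the gravitational field.

Energy and entropy will be measured from a static solution with metric $-N^2dt^2+ds^2$. Its matter is in the ground (Boulware) state, which is the vacuum of the flat optical metric $g/N^2$. Put
$$\beta=\Phi',\qquad\sigma=\frac c6\frac{N'}N,\qquad B=\beta+\sigma .$$
We take $\beta$ and $B$ positive, and regard $N,\beta,\sigma,B$ as functions of $\Phi$.

The ground state has $2\pi\rho=\sigma'+3\sigma^2/c$, and its pressure is $-3\sigma^2/2\pi c$ [13]. The spatial component of (3) and the constraint (4) then give
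$$W=U\beta^2+\frac6c\beta\sigma+\frac3c\sigma^2,\qquad B_\Phi=2U\beta+\frac6c\sigma,\tag{6}$$
or equivalently
$$B^2=\frac c3W+(1-\epsilon)\beta^2,\qquad B_\Phi=\frac6c\big[B-(1-\epsilon)\beta\big].\tag{7}$$

For $\epsilon<1$ this is a first-order equation for $B$, whose integration constant labels the mass. In the models (2), a solution starting at a point with $\epsilon<1$ and $\Phi>(1+h)c/12$ extends to all larger $\Phi$. Indeed, $B$ grows at most exponentially, and $B^2-cW/3$ cannot decrease to zero, because its derivative there would be $4W-cW_\Phi/3>0$.

Any of these solutions may serve as the *reference solution*. In the flat models we choose the exact vacuum $N=1$, $B=\beta=\sqrt{W/U}$. In the JT model with $\Lambda=2$, the vacuum has $\sigma=c/6$ and $\beta=\Phi-c/12$.

The function
$$\Omega(\Phi)=\Phi+\frac c6\log N(\Phi)$$
is, up to a constant, the generalized entropy of a half-line in the reference solution, where it obeys $\Omega'=B$. On a slice of any other solution we define the energy by
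$$2\pi E=B(\Phi)-\frac d{ds}\Omega(\Phi).\tag{8}$$
This is the Brown–York quasilocal energy [14], with the dilaton replaced by its quantum-corrected value $\Omega$.

In the flat models (8) is simply $2\pi E=\beta-\Phi'$. On a time-symmetric slice, (4) then gives
$$E'=\rho-2\pi UE^2 .\tag{9}$$
The last term is the gravitational binding energy. Because of it, a bound in terms of $E$ is stronger than one in terms of $\int\rho\,ds$.

To define the size of a time-dependent system we must choose a slice. We call a slice *admissible* if
$$Q\equiv K\dot\Phi+U\dot\Phi^2+\frac c{12}K^2\le0 .\tag{10}$$
Time-symmetric slices are admissible. A geodesic of the metric $e^{2\mu(\Phi)}g$ has $K=-\mu_\Phi\dot\Phi$, and hence
$$Q=\frac3c\Big[\big(1-\tfrac c6\mu_\Phi\big)^2-(1-\epsilon)\Big]\dot\Phi^2 .$$
Under (5), such geodesics are admissible for $\mu_\Phi=6/c$. One may also take $\mu_\Phi=0$ if $U\le0$, or $\mu_\Phi=2U$ if $U\ge0$.

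In two dimensions $-g$ is Lorentzian too. By the Avez–Seifert theorem [15], the two spatial corners of a compact causal diamond are therefore joined by a spacelike geodesic of $e^{2\mu}g$. The entropy of the diamond is the same on all its slices, so (10) restricts only the way in which size and energy are measured.

Let $S(p,q)$ be the entropy of the matter between the points $p$ and $q$, defined with a cutoff at fixed proper distance. We subtract from it
$$S_0=\frac c6\log(N_pN_q)+\frac c3\log\int_p^q\frac{ds}N ,\tag{11}$$
where $N=N(\Phi(s))$. This is the ground-state entropy of an interval with the same optical length and the same redshifts at its ends. In the flat models it is the usual $\frac c3\log L$. We can now state the bound.

*Let $[p,q]$ be a segment of an admissible slice, of proper length $L$. Suppose that (5) holds on it, and that $\Phi$ stays in the range of the reference solution. Then, in every model (1) and in every state,*
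$$S(p,q)-S_0\;\le\;2\pi\int_p^q|E|\,ds\;\le\;2\pi L\max_{[p,q]}|E| .\tag{12}$$

The proof uses two standard facts. The first concerns a straight interval of length $\ell$ in Minkowski space. Its vacuum entropy is $\frac c3\log\ell$, up to a cutoff constant that we drop [16], and its modular Hamiltonian is local [17]. Positivity of relative entropy then gives [2]
$$S\le\frac c3\log\ell+2\pi\int\frac{(x-x_p)(x_q-x)}\ell\,\langle T_{tt}\rangle\,dx ,\tag{13}$$
with equality in the vacuum.

The second concerns a metric $g=e^{12\chi/c}(-dt^2+dx^2)$. Each state on $g$ corresponds to a state on the flat metric. The entropy on $g$ exceeds the flat one by $\chi(p)+\chi(q)$ [16], and on the line $t=0$ the anomaly gives [13]
$$\mathcal R\equiv\chi''+\frac3c\chi'^2-\frac c{12}K^2-2\pi\rho=-2\pi e^{-12\chi/c}\langle T_{tt}\rangle_{\rm flat}.\tag{14}$$

Any function $\chi(s)$ on any slice can be realized in this way. It suffices to set $t=0$ and $dx=e^{-6\chi/c}ds$ on the slice, and to extend $t\pm x$ as constants along light rays. Hence, for every $\chi$,
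$$S(p,q)\le\chi(p)+\chi(q)+\frac c3\log\ell-\int_p^qF\,\mathcal R\,ds,\tag{15}$$
where
$$\ell=\int_p^qe^{-6\chi/c}ds,\qquad F=e^{6\chi/c}\,\frac{(x-x_p)(x_q-x)}\ell\ge0 .$$
The use of the conformal frame as a variational parameter is familiar from energy inequalities [18].

After an integration by parts, (15) contains no second derivative of $\chi$ and no derivative of $K$. By smoothing, it therefore extends to piecewise smooth $C^1$ slices and to continuous, piecewise smooth $\chi$. An upward jump of $\chi'$ contributes a positive delta function to $\mathcal R$.

Gravity enters through the constraint (4), which turns (14) into
$$\mathcal R=(\Phi+\chi)''+\frac3c\chi'^2-U\Phi'^2-W-Q .\tag{16}$$
The key step is to let the geometry select the frame, by choosing
$$\chi'=B(\Phi)-\Phi' .$$
Write $\Phi'=\beta-\delta$, so that $\chi'=\sigma+\delta$ and $(\Phi+\chi)''=B_\Phi(\beta-\delta)$. By (6),
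$$\mathcal R+Q=\Big(2U\beta+\frac6c\sigma\Big)(\beta-\delta)+\frac3c(\sigma+\delta)^2-U(\beta-\delta)^2-W .$$
The terms linear in $\delta$ cancel, and those independent of $\delta$ vanish by (6). We are left with
$$\mathcal R=\frac3c(1-\epsilon)(\beta-\Phi')^2-Q\;\ge\;0 .\tag{17}$$
Thus, in this frame, the gravitational constraint forces the flat energy density to be nonpositive everywhere. The completion of the square resembles that in positive energy theorems [19].

We may now drop the last term of (15). By (8), we can take $\chi=\frac c6\log N+2\pi\int_p^sE$. This gives
$$S(p,q)-S_0\le\frac c3\log\Big\langle\exp\frac{6\pi}c\Big(\int_s^qE-\int_p^sE\Big)\Big\rangle ,\tag{18}$$
where the brackets denote the average over $s$ with weight $ds/N$. The exponent never exceeds $\frac{6\pi}c\int_p^q|E|\,ds$, and (12) follows.

*The coefficient $2\pi$ in (12) cannot be lowered. Moreover, the bound fails at every value of the dilaton where $\epsilon>1$ and $W>0$.*

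To see this, take initial data with constant $\Phi$ and $\dot\Phi=K=0$, and put the matter in the thermal state with $2\pi\rho=\pi^2cT^2/3=W$. Both constraints are satisfied. The data evolve into a homogeneous solution, since the equations for the second time derivatives have determinant proportional to $1-\epsilon$. These are two-dimensional analogues of the large-volume configurations of [20].

For these data $2\pi E=B$, while [16]
$$S-S_0=\frac c3\log\frac{\sinh\pi TL}{\pi TL}.$$
Using (7), we find
$$\lim_{L\to\infty}\frac{S-S_0}{2\pi EL}=\frac{\sqrt{cW/3}}B=\sqrt{1-(1-\epsilon)\frac{\beta^2}{B^2}} .$$
This exceeds 1 if $\epsilon>1$. In the flat models it equals $\sqrt\epsilon$, and approaches 1 at the critical dilaton. In the JT model it approaches 1 as $\Phi\to c/12$. Both claims follow.

The bound simplifies if the geometry and the state coincide with the reference solution to the left of $p$. We assume that this static region has infinite optical length. Where a static geometry ends at finite optical distance, as at the centre of a spherical model, this means that the matter fields continue transparently into a flat half-line.

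Take a slice of constant $t$ in the static region, and continue it admissibly to $q$, for instance as one of the geodesics above. The hypotheses of (12) are needed only on $[p,q]$. Define the conditional entropy
$$S_L=\lim_{p_0\to-\infty}\big[S(p_0,q)-S(p_0,p)\big].$$
The bracket decreases as $p_0$ recedes, by strong subadditivity [21].

*Under these assumptions,*
$$\Delta S_L\equiv S_L-\frac c6\log\frac{N_q}{N_p}\;\le\;2\pi\int_p^qE\,ds .\tag{19}$$

Indeed, choose $\chi=\frac c6\log N$ to the left of $p$, where then $\mathcal R=0$, and $\chi'=B-\Phi'$ on $[p,q]$. The derivative $\chi'$ is continuous at $p$. Let $d$ and $\ell$ be the flat lengths of $[p_0,p]$ and $[p,q]$. The inequality (15) is an equality for $[p_0,p]$, and subtracting it from the one for $[p_0,q]$ gives
$$S(p_0,q)-S(p_0,p)\le\chi(q)-\chi(p)+\frac c3\log\Big(1+\frac\ell d\Big).$$
As $d\to\infty$ we obtain
$$S_L\le\int_p^q(B-\Phi')\,ds,\tag{20}$$
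which is (19).

For weak gravity in a flat model, (9) reduces the right side of (19) to $2\pi\int_0^L(L-s)\rho\,ds$. This is $2\pi$ times the energy times the distance of the centre of mass from $q$. It is exactly the expression produced by the Geroch process [10,22], and by the flat-space theorem [2].

We now pass from the quasilocal energy to the total mass. Call the system *isolated* if, in addition, to the right of $q$ it coincides with a second static ground-state solution, also of infinite optical length. We denote the functions of this exterior solution by a bar.

Define $S_R=\lim_{q_0\to\infty}[S(p,q_0)-S(q,q_0)]$ and
$$S_f=\tfrac12(S_L+S_R).$$
This is the free entropy of Blanco and Casini [3]. It needs no vacuum subtraction, and it is nonnegative by weak monotonicity [21].

It also bounds the information stored in the system. Suppose that the state is a mixture, with probabilities $w_i$, of states that all agree with the ground states on the two sides. Then $S_f-\sum_iw_iS_{f,i}$ is the mean of the Holevo informations of $(-\infty,q]$ and $[p,\infty)$. Each of these is at least the Holevo information of $[p,q]$, which therefore cannot exceed $S_f$.

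Put $\Delta=B-\bar B$. By (7), $(1-\epsilon)(\beta^2-\bar\beta^2)=\Delta\,(B+\bar B)$, and hence
$$\frac{d\Delta}{d\Phi}=-\frac6c\,\frac{\sigma+\bar\sigma}{\beta+\bar\beta}\,\Delta .$$
Define a mean redshift factor $\mathcal N$ by
$$\frac{d\log\mathcal N}{d\Phi}=\frac6c\,\frac{\sigma+\bar\sigma}{\beta+\bar\beta}.$$
The right side is a weighted average of the logarithmic derivatives of $N$ and $\bar N$. The quantity $M=\mathcal N\Delta/2\pi$ is then constant, and is the mass of the exterior relative to the reference solution. In the flat models, with $\mathcal N\to1$ at infinity, it is the ADM mass $\lim(\beta-\bar\beta)/2\pi$.

*If $\epsilon<1$ on $[p,q]$, and $\Phi$ stays in the ranges of both static solutions, an isolated system obeys*
$$S_f\le\pi M\int_p^q\frac{ds}{\mathcal N}.\tag{21}$$
*In particular $M\ge0$. In the flat models,*
$$S_f\le2\pi ML .\tag{22}$$

To prove this, continue the slice beyond $q$ as the straight line of the exterior optical metric that has the same tangent at $q$. Let $\theta$ be its rapidity with respect to the static slices. Choose $\chi=\frac c6\log\bar N$ on this line, where then $\mathcal R=0$. On $[p,q]$ choose $\chi'=\bar B-\Phi'$, so that $\mathcal R\ge0$ by (17).

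At $q$ the quantity $\Phi'+\chi'$ jumps from $\bar B$ to $\bar B\cosh\theta$. The jump is upward, so $\mathcal R\ge0$ everywhere. The argument that led to (20) now gives
$$S_R\le\chi(p)-\chi(q)=-\int_p^q(\bar B-\Phi')\,ds .$$
Adding (20), as in the flat-space argument of [3], we get $2S_f\le\int_p^q\Delta\,ds$. This is (21).

For (22) we may assume $M>0$. Set $u=\bar\beta/\beta$ and $v=\bar B/\beta$. Since $cW/3=\epsilon\beta^2$ in a flat model, (7) gives
$$v^2=\epsilon+(1-\epsilon)u^2,\qquad v_\Phi=\frac6c(1-\epsilon)(v-u),\qquad(\log\Delta)_\Phi=-\frac6c\,\frac{v-u}{1+u}.$$
Here $u<v<1$, because $\Delta>0$. Differentiating the first relation and using $\epsilon_\Phi<0$, we find
$$u_\Phi\ge\frac{v\,v_\Phi}{(1-\epsilon)u}\ge\frac6c(v-u).$$
Hence $(1+u)\Delta$ is nondecreasing, and its limit at infinity is at most $4\pi M$. It follows that
$$S_f\le2\pi M\int_p^q\frac{ds}{1+u},$$
which implies (22). For weak gravity $u\to1$, and we recover the bound $S_f\le\pi ML$ of [3].

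The hypothesis on the range of $\Phi$ has a simple meaning in the flat models. As the exterior solution is continued inward, $v$ decreases while $\epsilon$ grows, and $v^2\ge\epsilon$. The solution therefore ends at a value $\Phi_t$ where $u=0$ and $\epsilon=\epsilon_t<1$. This is the throat that replaces the horizon in the Boulware state [23]. Thus (22) applies to systems lying outside their own gravitational radius, however close to it.

Systems that extend further in can also be treated, if $k\le-1/2$ and $\Phi'\ge0$ on the slice. On the part where $\Phi\le\Phi_t$, replace $\bar B$ by the constant $-\bar B_t$, where $\bar B_t=\sqrt{cW_t/3}=\sqrt{\epsilon_t}\,\beta_t$. The new jump of $\chi'$ is upward. Since $W$ is nondecreasing, (16) gives on this part
$$\mathcal R=\frac3c(\bar B_t+\Phi')^2-U\Phi'^2-W-Q\ge W_t-W\ge0 .$$
The integrand $\Delta$ is replaced there by $\beta+\bar B_t\le(1+\sqrt{\epsilon_t})\beta_t$. We also have $(1-\sqrt{\epsilon_t})\beta_t=\Delta_t\le4\pi M$. Therefore
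$$S_f\le2\pi ML\,\frac{1+\sqrt{\epsilon_t}}{1-\sqrt{\epsilon_t}} .\tag{23}$$
The extra factor tends to 1 for large masses.

Let us finally turn to the holographic bound. The thermal data above have unbounded entropy at fixed $\Phi$, so no bound for general configurations can depend only on the boundary value of the dilaton. One does obtain a bound in terms of the proper size. Return to the setting of (19), and let $\Phi_0(L)$ be the dilaton of the reference solution at proper distance $L$ from $p$, assuming that it extends that far.

*Suppose that $B(\Phi)$ is nondecreasing, and that either $E\ge0$ throughout $[p,q]$, or $\Delta S_L\ge0$ for every endpoint in $[p,q]$. Then*
$$\Omega(\Phi_q)+\Delta S_L\le\Omega\big(\Phi_0(L)\big).\tag{24}$$

The condition on $B$ holds for the JT vacuum. By (7), it also holds whenever $W\ge0$ and $0\le\epsilon\le1$, and so in all the flat models.

For the proof, put $Y(s)=\Omega(\Phi_p)+\int_0^sB\,ds$. By (8), $Y-\Omega(\Phi)=2\pi\int_0^sE\,ds$. Under either hypothesis this is nonnegative, and by (19) it is at least $\Delta S_L$. Since $\Omega_\Phi=B/\beta>0$, we may regard $B$ as a nondecreasing function of $\Omega$. Then $Y'\le B(Y)$, while $\Omega(\Phi_0(s))$ solves the corresponding equality with the same initial value. Hence $Y(L)\le\Omega(\Phi_0(L))$, and (24) follows.

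In the flat models with $k>-1$, the result reads
$$\Phi_q+S_L\le2\pi R^{1/(1+k)},$$
where $R$ is the coordinate of [10] evaluated in the vacuum at proper distance $L$ from $p$. This has the form proposed there, with $\alpha=1$. It also includes the boundary entropy $\Phi_q$, which is the black hole entropy when $q$ lies on a horizon.

The vacuum attains equality in (24), and so maximizes the generalized entropy at fixed size within this class of configurations. This is a nonperturbative statement of the kind conjectured by Jacobson for small balls [24].

Our results show that, in two dimensions, the Bekenstein bound for conformal matter does not depend on the weakness of gravity. It holds up to the point where the semiclassical equations degenerate, and fails beyond it. The holographic bound follows from it, and depends on the model only through the growth of the vacuum entropy with distance. Additional matter with nonnegative energy density, such as the walls of a box, adds a nonnegative term to $\mathcal R$ and leaves the bounds on the conformal fields valid. We have not bounded the entropy of massive fields, and we do not claim that the constants in (21)–(23) are optimal.

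**References**

[1] J. D. Bekenstein, Phys. Rev. **D23**, 287 (1981).

[2] H. Casini, Class. Quantum Grav. **25**, 205021 (2008); see also D. Marolf, D. Minic and S. F. Ross, Phys. Rev. **D69**, 064006 (2004).

[3] D. D. Blanco and H. Casini, Phys. Rev. Lett. **111**, 221601 (2013).

[4] R. Longo, *A Bekenstein-type bound in QFT*, arXiv:2409.14408; S. Hollands, R. Longo and G. Morsella, arXiv:2602.03606.

[5] G. 't Hooft, gr-qc/9310026; L. Susskind, J. Math. Phys. **36**, 6377 (1995); R. Bousso, JHEP **9907**, 004 (1999).

[6] R. Bousso, H. Casini, Z. Fisher and J. Maldacena, arXiv:1404.5635.

[7] R. Bousso, Z. Fisher, S. Leichenauer and A. C. Wall, arXiv:1506.02669; J. R. Fliss and A. Rolph, arXiv:2610.38713.

[8] A. Strominger and D. Thompson, Phys. Rev. **D70**, 044007 (2004); M. Fukuma, A. Miwa and K. Takahashi, hep-th/0304012; V. Franken and F. Rondeau, JHEP **2403**, 178 (2024); V. Franken et al., arXiv:2510.13961.

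[9] A. Pesci, arXiv:0903.0319.

[10] S. Mignemi, *Entropy bounds in two dimensions*, hep-th/0307205.

[11] C. G. Callan, S. B. Giddings, J. A. Harvey and A. Strominger, Phys. Rev. **D45**, R1005 (1992).

[12] T. Banks, A. Dabholkar, M. R. Douglas and M. O'Loughlin, Phys. Rev. **D45**, 3607 (1992); J. G. Russo, L. Susskind and L. Thorlacius, Phys. Lett. **B292**, 13 (1992).

[13] P. C. W. Davies, S. A. Fulling and W. G. Unruh, Phys. Rev. **D13**, 2720 (1976).

[14] J. D. Brown and J. W. York, Phys. Rev. **D47**, 1407 (1993).

[15] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973), sect. 6.7.

[16] C. Holzhey, F. Larsen and F. Wilczek, Nucl. Phys. **B424**, 443 (1994); T. M. Fiola, J. Preskill, A. Strominger and S. P. Trivedi, Phys. Rev. **D50**, 3987 (1994); P. Calabrese and J. Cardy, J. Stat. Mech. P06002 (2004).

[17] P. D. Hislop and R. Longo, Commun. Math. Phys. **84**, 71 (1982); H. Casini, M. Huerta and R. C. Myers, JHEP **1105**, 036 (2011).

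[18] É. É. Flanagan, Phys. Rev. **D56**, 4922 (1997); C. J. Fewster and S. Hollands, Rev. Math. Phys. **17**, 577 (2005). For related relations between entropy gradients and energy, see A. C. Wall, Phys. Rev. **D85**, 024015 (2012); Phys. Rev. Lett. **118**, 151601 (2017).

[19] W. Boucher, Nucl. Phys. **B242**, 282 (1984); P. K. Townsend, Phys. Lett. **B148**, 55 (1984). In two dimensions: Y. Park and A. Strominger, hep-th/9210017; A. Bilal, hep-th/9301021.

[20] R. D. Sorkin, R. M. Wald and Z. J. Zhang, Gen. Rel. Grav. **13**, 1127 (1981).

[21] E. H. Lieb and M. B. Ruskai, J. Math. Phys. **14**, 1938 (1973).

[22] R. Bousso, JHEP **0104**, 035 (2001).

[23] A. Fabbri, S. Farese, J. Navarro-Salas, G. J. Olmo and H. Sanchis-Alepuz, Phys. Rev. **D73**, 104023 (2006); Y. Potaux, D. Sarkar and S. N. Solodukhin, arXiv:2112.03855.

[24] T. Jacobson, Phys. Rev. Lett. **116**, 201101 (2016).
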